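\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The critical parameter for the second Robin eigenvalue]{The critical boundary parameter for stability of the second Robin eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension $n\ge 50$, all negative boundary parameters for which the ball maximizes the second Robin eigenvalue under a volume constraint. For the unit ball they form the interval $[-\beta_n,0)$, where $\beta_n\sim\log n$ is given by an explicit Bessel equation, and a stability estimate with the sharp exponent $2$ holds uniformly on this interval. In every dimension $n\geq2$, we prove that $-\beta_n$ is the exact threshold for maximality among domains of small Fraenkel asymmetry. We also obtain global stability on the whole range of Freitas and Laugesen, and on a larger range when $n\ge3$.
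\end{abstract}

\maketitle

\section{Introduction and main results}

For a bounded Lipschitz domain $\Omega\subset\R^n$, $n\ge2$, with outer unit normal $\nu$, and for $\alpha\in\R$, we write $\lambda_1(\Omega;\alpha)<\lambda_2(\Omega;\alpha)\le\cdots$ for the eigenvalues of the Robin problem
\begin{equation}
\begin{cases}
-\Delta u=\lambda u&\text{in }\Omega,\\
\partial_\nu u+\alpha u=0&\text{on }\partial\Omega .
\end{cases}
\end{equation}
We compare $\Omega$ with a ball $B$ of equal volume and radius $R$. The distance from $\Omega$ to such balls is measured by the Fraenkel asymmetry
\[
\A(\Omega):=\min_{y\in\R^n}\frac{|\Omega\triangle(B+y)|}{|B|}.
\]

When $\alpha>0$, the ball minimizes $\lambda_1$ by the work of Bossel \cite{Bo} and Daners \cite{Da}, and the deficit controls $\A(\Omega)^2$ \cite{BFNT}. When $\alpha<0$, one looks for maximizers instead. Freitas and Krej\v{c}i\v{r}\'ik \cite{FK} discovered that spherical shells have larger $\lambda_1$ than the ball if $|\alpha|$ is large. The parameter at which the ball stops being optimal was recently found for $n=2$ by Dai, Sun and Zhang \cite{DSZ}, with a computer-assisted proof. Under a perimeter constraint there is no such transition, as Zhao \cite{Zh} has shown in all dimensions.

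For the second eigenvalue, Bucur, Freitas and Kennedy \cite[Open Problem 4.41]{BFK} conjectured that the ball is the maximizer for $\alpha$ in some interval $(\alpha^*,0)$, and they observed that this cannot hold for all $\alpha<0$. Freitas and Laugesen confirmed the conjecture by adapting the method of Weinberger \cite{We}.

\medskip
\noindent{\bf Theorem A.} \cite{FL} {\it If $\alpha\in[-\frac{n+1}{n}R^{-1},0]$, then $\lambda_2(\Omega;\alpha)\le\lambda_2(B;\alpha)$, with equality only for balls.}
\medskip

They asked how far below $-\frac{n+1}{n}R^{-1}$ the inequality remains true. A quantitative version was obtained by Chen, Song and Zou on the part of the range where $\lambda_2(B;\alpha)>0$. It extends the Neumann result of Brasco and Pratelli \cite{BP}.

\medskip
\noindent{\bf Theorem B.} \cite{CSZ} {\it If $\alpha\in(-R^{-1},0)$, then $\lambda_2(B;\alpha)-\lambda_2(\Omega;\alpha)\ge\gamma(n,\alpha,R)\A(\Omega)^2$ with $\gamma(n,\alpha,R)>0$, and the exponent $2$ cannot be lowered.}
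\medskip

To our knowledge, these are the largest ranges known for the two inequalities. The purpose of this paper is to identify the optimal range. Let $G(s):=s^{1-n/2}I_{n/2}(s)$, where $I_{n/2}$ is the modified Bessel function. By Lemma \ref{lem:g} below, the equation
\begin{equation}\label{eq:crit}
G(k)G''(k)-G'(k)^2=\frac{n^2}{n-1}\,G'(0)^2
\end{equation}
has exactly one positive root $k_n$. We define the \emph{critical parameter}
\[
\beta_n:=\frac{k_nG'(k_n)}{G(k_n)} .
\]
It satisfies $\beta_n=\log n-\log\log n+1+o(1)$ as $n\to\infty$ (Lemma \ref{lem:beta}). Our main result is the following.

\begin{theorem}\label{thm:global}
Let
\[
b_2:=\tfrac32,\qquad b_n:=n^{1/3}\quad(3\le n\le49),\qquad b_n:=\beta_n\quad(n\ge50).
\]
There is a constant $\gamma=\gamma(n)>0$ such that, for every bounded Lipschitz domain $\Omega\subset\R^n$ and every $\alpha\in[-b_nR^{-1},0]$,
\begin{equation}\label{eq:main}
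\lambda_2(B;\alpha)-\lambda_2(\Omega;\alpha)\ge\gamma R^{-2}\A(\Omega)^2 .
\end{equation}
\end{theorem}

This range contains that of Theorem A, strictly if $n\ge3$. For domains of small asymmetry we reach the critical parameter in every dimension. No closeness of the boundaries and no restriction on the topology is assumed.

\begin{theorem}\label{thm:local}
Let $n\ge2$ and $\alpha\in(-\beta_nR^{-1},0]$. There are $\e_0,\gamma>0$, depending only on $n$ and $R\alpha$, such that \eqref{eq:main} holds for every bounded Lipschitz domain with $\A(\Omega)\le\e_0$.
\end{theorem}

Neither the critical parameter nor the exponent can be improved.

\begin{theorem}\label{thm:sharp}
Let $n\ge2$.
\begin{itemize}
\item[(i)] If $\alpha<-\beta_nR^{-1}$, then $\lambda_2(S;\alpha)>\lambda_2(B;\alpha)$ for every spherical shell $S$ with $|S|=|B|$ and sufficiently small inner radius.
\item[(ii)] For no $\alpha\le0$ can the exponent $2$ in \eqref{eq:main} be replaced by a smaller one, even for domains of small asymmetry.
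\end{itemize}
\end{theorem}

In high dimensions this answers the question of Freitas and Laugesen completely.

\begin{corollary}
Let $n\ge50$ and $\alpha\le0$. The ball of radius $R$ maximizes $\lambda_2(\,\cdot\,;\alpha)$ among bounded Lipschitz domains of its volume if and only if $\alpha\ge-\beta_nR^{-1}$. In that case it is the only maximizer up to translation.
\end{corollary}

\begin{remark}
For $2\le n\le49$ and $b_n<-R\alpha\le\beta_n$, we do not prove that the ball is a global maximizer. We expect that it is. Numerically $\beta_2\approx3.61$, which for unit area corresponds to $\alpha\approx-6.405$. This agrees with the disk--annulus transition computed in \cite{AFK}, as quoted in \cite{FL}.
\end{remark}

We start from the test functions of \cite{We,FL} and add two ingredients. First, the boundary term is estimated by weighted isoperimetric inequalities, in place of the divergence theorem for a radial field. One of them uses the transport proof of the isoperimetric inequality (see \cite{CNV,FMP}). Second, the test functions are corrected by the Newtonian field of the part of $\R^n\setminus\Omega$ near their center. This device comes from the Hashin--Shtrikman bounds for composite materials \cite{HS}, and it produces the constant $n^2/(n-1)$ in \eqref{eq:crit}.

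Section 2 collects the facts we need about the ball. Theorems \ref{thm:global} and \ref{thm:local} are proved in Section 3, and Theorem \ref{thm:sharp} in Section 4.

\section{Preliminaries on the second eigenfunctions of the ball}

Since $\lambda_2(\Omega;\alpha)=R^{-2}\lambda_2(R^{-1}\Omega;R\alpha)$, we take $R=1$. We write $B_t=\{|x|<t\}$, $B=B_1$, and
\[
m:=n-1,\qquad r:=|x|,\qquad z:=r^2,\qquad\beta:=-\alpha\ge0,\qquad\mu:=-\lambda_2(B;\alpha).
\]

\begin{proposition}\cite{FL}
The first eigenfunction of $B$ is radial. The second eigenspace is spanned by $g(r)x_i/r$, $1\le i\le n$, where $g>0$ and $g'>0$ on $(0,1)$, and
\begin{equation}\label{eq:ode}
g''+\frac mrg'=\Big(\mu+\frac m{r^2}\Big)g,\qquad g(0)=0,\qquad g'(1)=\beta g(1).
\end{equation}
Moreover, $\mu$ is a continuous, strictly increasing and unbounded function of $\beta$ that vanishes at $\beta=1$.
\end{proposition}

We normalize $g'(0)=1$. If $j_1<j_2<\cdots$ are the positive zeros of the Bessel function $J_{n/2}$, then
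\begin{equation}\label{eq:series}
g(r)=r\sum_{i\ge0}\frac{(\mu z/4)^i}{i!\,(n/2+1)_i}=r\prod_{i\ge1}\Big(1+\frac{\mu z}{j_i^2}\Big).
\end{equation}
Put
\[
\Phi(z):=\frac{g^2}{z},\qquad\Theta:=g(1)^2,\qquad\kappa:=\Big(\frac{g'}g\Big)'(1)=\mu+m-m\beta-\beta^2,\qquad c:=\kappa\Theta .
\]
If $\mu=k^2>0$, then $g(r)=G(kr)/(kG'(0))$. Thus \eqref{eq:crit} is the equation $c=n^2/m$.

\begin{lemma}\label{lem:g}
We have $\kappa\le\beta-2$, with equality only for $\beta=1$. If $\beta\ge1$, then
\begin{gather}
\kappa\ge\beta-2-\frac{2(\beta-1)^2}{n+4},\qquad\mu\ge(n+2)(\beta-1),\label{eq:kappa}\\
\beta-1\le\log\Theta\le\beta-1+\frac{(\beta-1)^2}{n+2},\label{eq:Theta}\\
1\le\frac{\Theta}{\Phi(z)}\le\min\{\Theta^{1-z},z^{1-\beta}\},\qquad\Theta-g^2\le\beta\Theta(1-z)\qquad(0<z\le1).\label{eq:Phi}
\end{gather}
As $\beta$ runs through $[1,\infty)$, the number $c$ increases strictly from $-1$ to $\infty$.
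\end{lemma}

\begin{proof}
Let $q(r):=rg'/g-1=z\Phi'(z)/\Phi(z)$. By \eqref{eq:series}, $q=\sum_is_i$ with $s_i=2\mu z/(j_i^2+\mu z)$. Differentiating this sum, and using \eqref{eq:ode}, we get
\begin{equation}\label{eq:ric}
rq'=2q-\sum_is_i^2=\mu z-nq-q^2 .
\end{equation}
Since $q(1)=\beta-1$ and $\kappa=q'(1)-\beta$, we have $\kappa=\beta-2-\sum_is_i(1)^2$. This proves the first assertion.

Let $\beta\ge1$. Then $s_i\ge0$, so $0\le\sum s_i^2\le q^2$, and \eqref{eq:ric} gives $0\le\mu-(n+2)(\beta-1)\le(\beta-1)^2$. The function
\[
d:=\frac{2q^2}{n+4}-\sum_is_i^2=\mu z-(n+2)q-\frac{n+2}{n+4}q^2
\]
vanishes at $r=0$, and by \eqref{eq:ric} it solves
\[
rd'+\Big(n+\frac{2(n+2)q}{n+4}\Big)d=\frac{4(n+2)q^3}{(n+4)^2}\ge0 .
\]
Hence $d\ge0$, and \eqref{eq:kappa} follows. By \eqref{eq:series}, $\log\Phi$ is concave and nondecreasing in $z$ and vanishes at $0$. Its slopes at $0$ and $1$ are $\mu/(n+2)$ and $\beta-1$. This gives \eqref{eq:Theta} and $\Theta^z\le\Phi\le\Theta$. The bound $\Theta/\Phi\le z^{1-\beta}$ follows from $q\le\beta-1$. Finally, $g^2$ is convex in $z$ with slope $\beta\Theta$ at $1$, which completes \eqref{eq:Phi}.

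Write $\mu=k^2$, and let a dot denote $k\,d/dk$. Since $g(r)=G(kr)/(kG'(0))$, we find
\begin{equation}\label{eq:dot}
\dot\beta=\kappa+\beta,\qquad\dot\Theta=2(\beta-1)\Theta,\qquad\dot c=m\Theta(\beta-2-\kappa)=m\Theta\sum_is_i(1)^2 .
\end{equation}
The last expression is positive and increasing in $k>0$, which proves the final assertion.
\end{proof}

\begin{lemma}\label{lem:beta}
\begin{itemize}
\item[(i)] If $n\ge50$, then $\beta_n<\bar\beta:=4.3+\log(n/50)$, and for $1\le\beta\le\bar\beta$ we have
\begin{equation}\label{eq:num}
\beta\le0.09m,\qquad\beta^2\le0.38m,\qquad3\beta^2-2\beta<m,\qquad\Theta\le n .
\end{equation}
Moreover, $\beta_n=\log n-\log\log n+1+o(1)$ as $n\to\infty$.
\item[(ii)] If $n\ge2$ and $1\le\beta\le\beta_n$, then $\beta\kappa<m$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The quotients $(\bar\beta-1)^2/(n+4)$, $\bar\beta/m$, $\bar\beta^2/m$ and $(3\bar\beta^2-2\bar\beta)/m$ decrease for $n\ge50$, so it suffices to evaluate them at $n=50$. At $\beta=\bar\beta$, Lemma \ref{lem:g} gives $\kappa>1.896$ and $\Theta\ge e^{3.3}n/50>0.542n$. Hence $c>1.027n>n^2/m$, and so $\beta_n<\bar\beta$. The first three bounds in \eqref{eq:num} follow in the same way, and \eqref{eq:Theta} gives $\Theta\le e^{3.68}n/50<n$. Since $\beta_n=O(\log n)$, Lemma \ref{lem:g} also yields $(\beta_n-2+o(1))e^{\beta_n-1+o(1)}=n^2/m$, which gives the asymptotic formula.

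(ii) The function $\Xi:=m\Theta-\beta c=\Theta(m-\beta\kappa)$ is positive at $\beta=1$. Suppose that $\beta>1$ is its first zero. There $\kappa=m/\beta$, and \eqref{eq:dot} gives
\[
0\ge\dot\Xi=m\Theta(\beta-1)\Big(3-\beta+\frac{m(\beta+1)}{\beta^2}\Big),
\]
which forces $\beta>10/3$. If $n\ge3$, then $\Theta/\beta\ge e^{\beta-1}/\beta>3>n^2/m^2$. If $n=2$, then $\mu>\beta^2+\beta-1>4\beta$, and \eqref{eq:series} gives
\[
g(1)>1+\frac\beta2+\frac{\beta^2}{12}+\frac{\beta^3}{144}>1.15\beta,
\]
so that $\Theta/\beta>4=n^2/m^2$. In both cases $c=m\Theta/\beta>n^2/m$, that is, $\beta>\beta_n$.
\end{proof}

\section{Stability for the second Robin eigenvalue}

From now on, Lebesgue measure and $\mathcal H^{n-1}$ are both divided by the volume of the unit ball, and we omit them from integrals. Thus $|\Omega|=|B|=1$, and the isoperimetric inequality reads $\operatorname{Per}(A)\ge n|A|^{m/n}$. Let $u_1>0$ be the first eigenfunction of $\Omega$, and put
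\[
Q_\Omega(v):=\int_\Omega(|\nabla v|^2+\mu v^2)-\beta\int_{\partial\Omega}v^2 .
\]
The variational principle says that
\begin{equation}\label{eq:var}
\big(\lambda_2(\Omega;\alpha)-\lambda_2(B;\alpha)\big)\int_\Omega v^2\le Q_\Omega(v)\qquad\text{whenever }\int_\Omega vu_1=0 .
\end{equation}

\subsection{The test functions}
We extend $g$ beyond $r=1$ as a nondecreasing $C^1$ function, to be chosen later. For a vector field $U$ let $\E(U):=|\nabla U|^2+\mu|U|^2$ and $F(U):=\sum_iQ_\Omega(U_i)$. The field used in \cite{We,FL} is $U_0:=g(r)x/r$, for which
\[
\E(U_0)=e(r):=g'^2+\Big(\frac m{r^2}+\mu\Big)g^2,\qquad\int_Be=n\beta\Theta .
\]
By the definition of $\kappa$,
\begin{equation}\label{eq:id}
e-\beta(g^2)'-m\beta g^2=(g'-\beta g)^2+g^2\Big(\frac m{r^2}-m+\kappa\Big).
\end{equation}

To define the correction, let $H:=B_{1/8}\setminus\Omega$. Let $\Psi$ be the Newtonian potential with $\Delta\Psi=\frac nm\mathbf 1_H$, and put $V:=\nabla\Psi$. This field is continuous and belongs to $H^1_{\rm loc}$. Since the kernel $|x|^{-m}$ is radially decreasing,
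\begin{equation}\label{eq:V}
\|V\|_\infty\le\frac nm|H|^{1/n},\qquad\int_B|V|\le\frac nm|H| .
\end{equation}
Let $\zeta(r)$ equal $1$ on $[0,\frac18]$, equal $0$ on $[\frac14,\infty)$, and be affine in between. Set $W:=\zeta V$. Our test field $U$ will be either $U_0$ or $U_0+W$.

Let $U^y$ be the field obtained by making the same construction with center $y$ in place of the origin, and put $M(y):=\int_\Omega U^yu_1$. The map $M$ is continuous, because the first bound in \eqref{eq:V} also applies to the symmetric difference of two sets $H$. For large $|y|$ the correction vanishes on $\Omega$, so $M(y)\cdot y<0$. By Brouwer's theorem, $M$ has a zero. We may therefore translate $\Omega$ so that $M(0)=0$.

\begin{lemma}\label{lem:red}
Suppose that $M(0)=0$ and that, for some $\delta>0$,
\begin{equation}\label{eq:goal}
F(U)\le-\delta\,\I,\qquad\text{where}\quad\I:=\int_{\Omega\setminus B}g^2\min\{r-1,1\}.
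\end{equation}
Then \eqref{eq:main} holds with a constant $\gamma>0$ that depends continuously on $\delta$, $g(1)$ and $g(2)$, and otherwise only on $n$.
\end{lemma}

\begin{proof}
We have $\int_\Omega|U|^2\le(g(2)+2)^2+\I$. Summing \eqref{eq:var} over the components of $U$ gives
\[
\lambda_2(B;\alpha)-\lambda_2(\Omega;\alpha)\ge\frac{\delta\I}{(g(2)+2)^2+\I}.
\]
Compare $\Omega\setminus B$ with the shell $\{1<r^n<1+|\Omega\setminus B|\}$, on which $r-1\ge(r^n-1)/(2n)$. This gives $\I\ge\Theta|\Omega\setminus B|^2/(4n)\ge\Theta\A(\Omega)^2/(16n)$. Since $\A(\Omega)\le2$, the lemma follows.
\end{proof}

The next lemma shows what the correction gains.

\begin{lemma}\label{lem:HS}
Let $\beta\ge1$ and $U=U_0+W$. Then
\[
\int_{\Omega\cap B}\E(U)\le n\beta\Theta-\int_{B\setminus\Omega}\tilde e+(\mu+128)\int_B|V|^2,
\]
where
\[
\tilde e:=\frac{n^2}m+\mu z\quad(r<\tfrac18),\qquad\tilde e:=\frac{n^2+n\mu z}{n+1}\quad(\tfrac18\le r<\tfrac14),\qquad\tilde e:=e\quad(r\ge\tfrac14).
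\]
Moreover,
\begin{equation}\label{eq:V2}
\int_B|V|^2\le\frac{n^2}{m^2}|H|^{1+1/n},\qquad\text{and, if $n\ge3$,}\qquad\int_B|V|^2\le\frac{4n^2}{m^2(n-2)^2}\int_Hz .
\end{equation}
\end{lemma}

\begin{proof}
For a compactly supported field $X\in H^1$ we have $\int\nabla V:\nabla X=\int\Delta\Psi\dv X$. Therefore
\begin{equation}\label{eq:W}
\int|\nabla W|^2=\int\nabla V:\nabla(\zeta^2V)+\int|\nabla\zeta|^2|V|^2\le\frac{n^2}{m^2}|H|+64\int_B|V|^2 .
\end{equation}
Since $\Delta U_0=\mu U_0$ in $B$ and $W$ has compact support in $B$,
\[
\int_{\Omega\cap B}\E(U)=n\beta\Theta+\int_B\E(W)-\int_{B\setminus\Omega}\E(U).
\]
By \eqref{eq:series}, $\sigma:=\dv U_0\ge n+\mu z/2$ in $B$. We use the pointwise bound $\E(U)\ge(\dv U)^2/n$. On $H$ it gives
\[
\E(U)-\frac{n^2}{m^2}\ge\frac1n\Big(\frac{n^2}m+\frac{\mu z}2\Big)^2-\frac{n^2}{m^2}\ge\frac{n^2}m+\mu z .
\]
For $\frac18<r<\frac14$ it gives, by the Cauchy--Schwarz inequality,
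\[
\E(U)\ge\frac{(\sigma+\nabla\zeta\cdot V)^2}n\ge\frac{\sigma^2}{n+1}-(\nabla\zeta\cdot V)^2\ge\tilde e-64|V|^2 .
\]
Together with \eqref{eq:W}, this proves the first assertion. The first bound in \eqref{eq:V2} follows from \eqref{eq:V}. The second follows from Hardy's inequality:
\[
\int_{\R^n}|V|^2=-\frac nm\int_H\Psi\le\frac nm\cdot\frac2{n-2}\Big(\int_{\R^n}|V|^2\Big)^{1/2}\Big(\int_Hz\Big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Two weighted isoperimetric inequalities}
Put
\[
D(t):=|B_t\setminus\Omega|,\qquad E(t):=|\Omega\setminus B_t|,\qquad Y(t):=\mathcal H^{n-1}(\partial\Omega\setminus B_t).
\]
The set $\Omega\cup B_t$ has volume $1+D=t^n+E$, and its perimeter is at most $Y+D'$ for a.e.\ $t$. Hence $Y+D'\ge n(1+D)^{m/n}$. By Taylor's formula, for a.e.\ $t$,
\begin{align}
Y&\ge n+mD-\frac m{2n}D^2-D'&&(0<t<1),\label{eq:Yin}\\
Y&\ge-E'+\frac{m-E/2}t\,E&&(t>1).\label{eq:Yout}
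\end{align}

\begin{lemma}\label{lem:in}
Let $w$ be Lipschitz and nondecreasing on $[0,1]$, with $w(0)=0$ and $w(1)=\beta\Theta$. Then
\[
\int_{\partial\Omega}w(\min\{r,1\})\ge n\beta\Theta+\int_{B\setminus\Omega}\Big[\Big(m-\frac mnD(r)\Big)(\beta\Theta-w)-w'\Big].
\]
\end{lemma}

\begin{proof}
The left side equals $\int_0^1w'Y\,dt$. Insert \eqref{eq:Yin}, integrate the terms $w'D$ and $w'D^2$ by parts, and use $\int_0^1fD'\,dt=\int_{B\setminus\Omega}f(r)$.
\end{proof}

Outside $B$, the coefficient $m/t$ in \eqref{eq:Yout} decays too fast for our purpose. The following lemma replaces it by a constant close to $n$. Set
\[
\tau:=\frac{2n}{n+2}\in[1,2),\qquad\ell:=\frac{n^2}{n+2}=n-\tau=\frac{n\tau}2 .
\]

\begin{lemma}\label{lem:out}
For every $\beta\ge1$,
\[
\int_{\partial\Omega}(z^\beta-1)_+\ge\int_{\Omega\setminus B}\big[\ell(z^\beta-1)+2\beta z^{\beta-1}\big].
\]
\end{lemma}

\begin{proof}
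For $t\ge1$ let $v_t:=(z-t^2)_+$, $N(t):=\int_{\partial\Omega}v_t$ and $Z(t):=\int_\Omega v_t$. The function $(z^\beta-1)_+$ is a superposition of the functions $v_t$, $t\geq1$, with nonnegative weights. So it suffices to prove
\begin{equation}\label{eq:NZ}
N\ge2E+\ell Z\qquad(t\ge1).
\end{equation}

\emph{Step 1.} We claim that
\begin{equation}\label{eq:OT}
N\ge nZ+\tau E\qquad\text{whenever }nZ\ge2E .
\end{equation}
Let $A:=\Omega\setminus\overline{B_t}$ and $a:=E^{1/n}\le1$. We may assume $a>0$. By the theorems of Brenier \cite{Br} and McCann \cite{Mc}, there are convex Lipschitz functions $\varphi,\psi$ on $\R^n$ with the following properties. We have $|\nabla\varphi|\le a$. The maps $\nabla\varphi:A\to B_a$ and $\nabla\psi:B_a\to A$ preserve measure and are inverse to each other a.e. The pointwise Hessians of $\varphi$ and $\psi$ have determinant $1$ a.e.\ in $A$ and $B_a$, respectively.

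By the arithmetic--geometric mean inequality, $\Delta\varphi\ge n\mathbf 1_A$ and $\Delta\psi\ge n\mathbf 1_{B_a}$ as measures. Apply the divergence theorem in $\Omega$ to $v_t\nabla\varphi$, after mollifying $\varphi$. This gives $aN\ge nZ+2\int_Ax\cdot\nabla\varphi$. Next,
\[
2\int_Ax\cdot\nabla\varphi=2\int_{B_a}\xi\cdot\nabla\psi(\xi)=\int_{B_a}(a^2-|\xi|^2)\,\Delta\psi\ge n\int_{B_a}(a^2-|\xi|^2)=\tau a^2E .
\]
Hence $N-nZ-\tau E\ge(1-a)(nZ/a-\tau E)$, and \eqref{eq:OT} follows.

\emph{Step 2.} We claim that $\Gamma(t):=N-2tE-\ell Z/t\ge0$ for $t\ge1$. Where $nZ\ge2tE$, inequality \eqref{eq:OT} gives
\[
\Gamma\ge\Big(n-\frac\ell t\Big)\frac{2tE}n+\tau E-2tE=0 .
\]
Where $nZ<2tE$, we use $N'=-2tY$, $Z'=-2tE$, $E\le1$ and \eqref{eq:Yout} to get, a.e.,
\[
\Gamma'=-2tY-2tE'-2E+2\ell E+\frac{\ell Z}{t^2}\le(1-2\tau)E+\tau E\le0 .
\]
Thus the locally Lipschitz function $\Gamma$ is nonincreasing wherever it is negative. It vanishes for large $t$, so it is never negative.

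\emph{Step 3.} If $nZ\ge2E$, then \eqref{eq:OT} gives $N\ge\ell Z+\tau(Z+E)\ge\ell Z+2E$. If $nZ<2E$, then Step 2 gives $N-2E-\ell Z\ge(t-1)(2E-\ell Z/t)\ge0$. This proves \eqref{eq:NZ}.
\end{proof}

\subsection{Global stability}

\begin{proof}[Proof of Theorem \ref{thm:global}]
We cover $[0,b_n]$ by three compact intervals. On each we verify \eqref{eq:goal}, with $\delta>0$ depending continuously on $\beta$. Lemma \ref{lem:red} then gives the theorem.

\medskip
\emph{Case 1: $0\le\beta\le\frac{n+1}n$.} Here we follow \cite{FL,CSZ}, taking $U=U_0$ and $g=g(1)e^{\beta(r-1)}$ for $r\ge1$. We have $\mu<\beta^2$. This is clear for $\beta\le1$, and for $\beta>1$ it follows from $\mu-\beta^2=\kappa+m(\beta-1)<n\beta-n-1$. The divergence theorem for $g^2x/r$ gives $F(U)\le\int_\Omega h$ and $\int_Bh=0$, where
\[
h:=e-\beta(g^2)'-\frac{m\beta}rg^2=(g'-\beta g)^2+g^2\Big[\kappa+m\Big(\frac1r-1\Big)\Big(\frac1r+1-\beta\Big)\Big].
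\]
Since $\kappa\le\beta-2<0$, we have $h\ge\kappa g^2\ge h(1)$ for $r\le1$. For $r>1$,
\[
h'=(\mu-\beta^2)(g^2)'-\frac{mg^2}{r^3}(2\beta^2r^2-3\beta r+2)\le(\mu-\beta^2)(g^2)'-\frac{7m\Theta}{8r^3}.
\]
Hence
\[
h(1)-h\ge(\beta^2-\mu)(g^2-\Theta)+\tfrac{7m}{16}\Theta(1-r^{-2})\ge\delta g^2\min\{r-1,1\},
\]
with $\delta=\min\{\beta^2-\mu,\frac14\}$. As $|\Omega\setminus B|=|B\setminus\Omega|$, we obtain \eqref{eq:goal}. This settles $n=2$.

\medskip
In the two remaining cases $n\ge3$ and $\beta\ge1$, and we take $g=g(1)r^\beta$ for $r\ge1$. We first treat the exterior of $B$, which is the same in both cases.

\medskip
\emph{The exterior estimate.} Put
\[
L:=\ell\beta-\mu,\qquad L_0:=m-\beta\kappa-\tau\beta^2,\qquad\text{so that}\qquad\beta L=L_0+(\beta-1)(m-\beta^2).
\]
We check that $L_0>0$ and $L>0$. Since $\kappa\le\beta-2$, we have $L_0\ge m-(1+\tau)\beta^2+2\beta$, and this bound decreases in $\beta\ge1$. For $n\ge50$ and $\beta\le\bar\beta$, it is positive by \eqref{eq:num}. For $3\le n\le49$, its value at $\beta=n^{1/3}$ is
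\[
\beta(\beta-1)(\beta-2)+\frac{4\beta^2}{\beta^3+2}-1 .
\]
If $n\le8$, this exceeds $-0.39+1.6-1>0.2$. If $9\le n\le49$, the first term is positive and the second exceeds $1$. So $L_0>0$. Consequently $L>0$ whenever $\beta^2\le m$. The only other possibility is $n=3$, and then $(\beta-1)(\beta^2-m)<0.05<L_0$.

Lemma \ref{lem:out} gives
\[
\int_{\Omega\setminus B}e-\beta\int_{\partial\Omega}(g^2-\Theta)_+\le\int_{\Omega\setminus B}h_+,\qquad h_+:=\Theta\big[(m-\beta^2)z^{\beta-1}-Lz^\beta+\ell\beta\big].
\]
Here $h_+(1)=c+m\beta\Theta$, and for $z\geq1$,
\[
\frac{dh_+}{dz}=\Theta z^{\beta-1}\Big[\frac{(\beta-1)(m-\beta^2)}z-\beta L\Big]\le-\min\Big\{\frac{L_0}\beta,L\Big\}\frac{d(g^2)}{dz}.
\]
Since $g^2-\Theta\ge\frac34g^2\min\{r-1,1\}$, we conclude, with $\delta:=\frac34\min\{L_0/\beta,L\}$, that
\begin{equation}\label{eq:ext}
\int_{\Omega\setminus B}e-\beta\int_{\partial\Omega}(g^2-\Theta)_+\le(c+m\beta\Theta)|\Omega\setminus B|-\delta\I .
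\end{equation}

\medskip
\emph{Case 2: $1\le\beta\le\min\{n,50\}^{1/3}$.} Take $U=U_0$ and $w=\beta g^2$ in Lemma \ref{lem:in}. Combining it with \eqref{eq:ext} and $D(r)\le r^n$, we get
\[
F(U)\le-\delta\I-\int_{B\setminus\Omega}K,\qquad K:=e-w'-mw-c-\frac mnr^n(\beta\Theta-w).
\]
By \eqref{eq:Phi} and $2\beta\le n+2$,
\[
r^n(\beta\Theta-w)\le\beta^2\Phi\,r^{n+2-2\beta}(1-z)\le\beta^2\Phi(1-z).
\]
Hence \eqref{eq:id} yields
\begin{equation}\label{eq:K}
\frac K\Phi\ge\Big(m-\frac mn\beta^2\Big)(1-z)-\kappa\Big(\frac\Theta\Phi-z\Big).
\end{equation}
If $\kappa\le0$, then $K\ge0$ because $\beta^2\le n$. Suppose $\kappa>0$, so that $2<\beta<3.7$. By \eqref{eq:Phi} and convexity,
\[
\kappa(\Theta/\Phi-z)\le\kappa(\Theta^{1-z}-z)\le c(1-z).
\]
By \eqref{eq:Theta} and $(\beta-1)^2\le\beta^3/6$, we have $\Theta\le e^{\beta-5/6}\le\beta^2+\beta+2$. The last inequality holds at $\beta=3.7$, and the ratio of its two sides is increasing. Thus
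\[
c+\beta^2\le(\beta-2)(\beta^2+\beta+2)+\beta^2=\beta^3-4<m,
\]
and again $K\ge0$. This proves \eqref{eq:goal}.

\medskip
\emph{Case 3: $n\ge50$ and $\frac{11}3\le\beta\le\beta_n$.} Since $\frac{11}{3}<50^{1/3}$, this is the only case left. By Lemmas \ref{lem:g} and \ref{lem:beta},
\[
\mu>138,\qquad0<c\le\frac{n^2}m\le1.05m,\qquad\Theta\ge e^{8/3},\qquad\beta\Theta\le n^2 .
\]
Let $\eta(r)$ equal $0$ on $[0,\frac14]$, equal $1$ on $[\frac12,\infty)$, and be affine in between. Take $U=U_0+W$ and $w=\beta g^2\eta$. Since $W=0$ wherever $w\ne0$, we have
\[
\beta|U|^2\ge w(\min\{r,1\})+\beta(g^2-\Theta)_+ .
\]
By \eqref{eq:V2}, the error term in Lemma \ref{lem:HS} is at most $\frac\mu{100}\int_Hz$. Therefore Lemmas \ref{lem:HS} and \ref{lem:in} and inequality \eqref{eq:ext} give
\[
F(U)\le-\delta\I-\int_{B\setminus\Omega}\widetilde K+\frac\mu{100}\int_Hz,\qquad\widetilde K:=\tilde e-w'-mw-c-\frac mnr^n(\beta\Theta-w).
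\]
The last term of $\widetilde K$ has size at most $n^2r^n$. We examine four regions.
\begin{itemize}
\item If $r<\frac18$, then $\widetilde K\ge\mu z-n^2r^n\ge\mu z/2$. This absorbs the integral over $H$.
\item If $\frac18\le r<\frac14$, then $\widetilde K\ge\frac n{n+1}\big(\frac\mu{64}-\frac{2n}m\big)-n^24^{-n}>0$.
\item If $\frac1{16}\le z\le\frac12$, then $w\le\beta g^2$ and $w'\le\beta(g^2)'+4\beta g^2$. By \eqref{eq:id}, \eqref{eq:Phi} and \eqref{eq:num},
\[
\widetilde K+n^22^{-n/2}\ge\Phi\big[m(1-z)-c\,\Theta^{-z}-4\beta z\big]\ge m\Phi\big[1-1.36z-1.05e^{-8z/3}\big].
\]
The last bracket is concave in $z$ and exceeds $0.02$ at both endpoints. As $\Phi\ge1$ and $n^22^{-n/2}<10^{-4}$, we get $\widetilde K>0$.
\item If $\frac12\le z\le1$, then $\widetilde K$ satisfies \eqref{eq:K}. By convexity,
\[
\kappa(\Theta^{1-z}-z)\le2c\,\Theta^{-1/2}(1-z)\le0.56m(1-z).
\]
Hence $\widetilde K\ge m\Phi(1-z)(1-0.38-0.56)\ge0$.
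\end{itemize}
So \eqref{eq:goal} holds, and the proof is complete.
\end{proof}

\subsection{Local stability in all dimensions}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Theorem \ref{thm:global} we may assume $1\le\beta<\beta_n$, so that $c<n^2/m$. Extend $g$ smoothly, with $g'>0$ on $[1,3)$ and $g$ constant on $[3,\infty)$. Take $U=U_0+W$. All constants below depend only on $n$ and $\beta$.

\medskip
\emph{Step 1. There is $\e_1>0$ such that \eqref{eq:goal} holds whenever $\e:=|\Omega\setminus B|\le\e_1$.} This step does not use the condition $M(0)=0$.

We may assume $\e>0$. Fix a $C^1$ function $w_2\ge0$ whose zero set is $[0,\frac1{16}]\cup\{1\}$, which is a multiple of $|r-1|^3$ near $1$, and which is constant on $[2,\infty)$. After multiplying it by a small number, we may assume that $w_2\le\beta g^2/4$ and that $\beta g^2-w_2$ is nondecreasing. Put $w_1:=\eta(\beta g^2-w_2)$, with $\eta$ as in Case 3. For small $\e$, \eqref{eq:V} gives $|U|\ge g/2$ on $\{r\ge\frac1{16}\}$. Hence $w_1+w_2\le\beta|U|^2$ everywhere.

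Apply the Sobolev inequality in $BV$ and H\"older's inequality to $w_2\mathbf 1_{B\setminus\Omega}$ and $w_2\mathbf 1_{\Omega\setminus B}$. Since $w_2(1)=0$, we get
\[
\int_{\partial\Omega}w_2\ge\int_{\Omega\triangle B}\big(n\e^{-1/n}w_2-|w_2'|\big).
\]
For $w_1$ we use Lemma \ref{lem:in} inside $B$, where $D\le\e$. Outside $B$ we integrate \eqref{eq:Yout} against $w_1'$, using $E\le\e$. Together with Lemma \ref{lem:HS} and the first bound in \eqref{eq:V2}, this gives
\[
F(U)\le-\int_{B\setminus\Omega}K_-+\int_{\Omega\setminus B}K_+,
\]
where
\begin{align*}
K_-&:=\tilde e-w_1'-mw_1-c-\e(\beta\Theta-w_1)-C\e^{1/n}\mathbf 1_{B_{1/8}}-|w_2'|+n\e^{-1/n}w_2,\\
K_+&:=e-w_1'-m\beta\Theta-c-(m-\e)\int_1^r\frac{w_1'(t)}t\,dt+|w_2'|-n\e^{-1/n}w_2 .
\end{align*}
Near $r=1$, identity \eqref{eq:id} shows that both expressions, without their last terms, equal
\[
-\big[2\Theta(m-\beta\kappa)+O(\e)+O(|r-1|)\big](r-1).
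\]
Here $m-\beta\kappa>0$ by Lemma \ref{lem:beta}(ii). On a fixed interval slightly larger than $[0,\frac1{16}]$, we have $K_-\ge\frac12(n^2/m-c)$ for small $\e$. Away from these two regions, $w_2$ has a positive lower bound and all other terms are bounded, so the term $n\e^{-1/n}w_2$ dominates. Thus, for small $\e$, we have $K_-\ge0$ on $[0,1]$ and $K_+\le-\delta g^2\min\{r-1,1\}$ on $[1,\infty)$. This proves Step 1.

\medskip
\emph{Step 2. A path of test functions on the ball.} Fix $\rho\in(0,\frac12)$ such that $|B\setminus(B+y)|\le\e_1/2$ for $|y|\le\rho$. Let $f>0$ be the first eigenfunction of $B$, extended to a positive bounded Lipschitz function on $\R^n$. For $|y|=\rho$ put $v_y:=-U_0(x-y)\cdot y/\rho$. We claim that, for some $\delta_1>0$,
\begin{equation}\label{eq:path}
Q_B\big((1-t)v_y+tf\big)\le-2\delta_1\qquad(|y|=\rho,\ 0\le t\le1).
\end{equation}

Apply Step 1 to the domain $B-y$, for which $W=0$. It shows that the sum of $Q_B$ over the components of $U_0(x-y)$, in any orthonormal basis, is negative. The components perpendicular to $y$ are orthogonal to $f$ by symmetry, so $Q_B\ge0$ on them. Hence $Q_B(v_y)<0$. Also $Q_B(f)<0$. Finally, $U_0$ is the gradient of a convex function and $\int_BU_0f=0$, so
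\[
\int_Bv_yf=\rho^{-1}\int_B\big(U_0(x)-U_0(x-y)\big)\cdot y\,f\ge0 .
\]
The bilinear form of $Q_B$ on the pair $(v_y,f)$ equals $(\lambda_1(B;\alpha)-\lambda_2(B;\alpha))\int_Bv_yf\le0$. Now \eqref{eq:path} follows by compactness.

\medskip
\emph{Step 3. Locating the center.} Translate $\Omega$ so that $|\Omega\triangle B|=\A(\Omega)\le\e_0$, where $\e_0\le\e_1/2$. For $|y|=\rho$ put $v_{y,t}:=-(1-t)U^y\cdot y/\rho+tf$. By \eqref{eq:W} and \eqref{eq:V2}, this function differs from the one in \eqref{eq:path} by $O(\e_0^{1/2})$ in $H^1(\R^n)$. The function in \eqref{eq:path} is bounded in $W^{1,\infty}(\R^n)$. With $X:=x/\max\{r,1\}$, we have
\[
Q_\Omega(v)\le\int_\Omega\big(|\nabla v|^2+\mu v^2-\beta\dv(v^2X)\big),
\]
with equality when $\Omega=B$. It follows that $Q_\Omega(v_{y,t})\le-2\delta_1+C\e_0^{1/2}\le-\delta_1$ if $\e_0$ is small. Also $\int_\Omega v_{y,t}^2\le C$.

If some $v_{y,t}$ is orthogonal to $u_1$, then \eqref{eq:var} gives $\lambda_2(B;\alpha)-\lambda_2(\Omega;\alpha)\ge\delta_1/C$, and \eqref{eq:main} follows. Otherwise $\int_\Omega v_{y,t}u_1$ is positive for all $t$, because it is positive for $t=1$. Taking $t=0$ gives $M(y)\cdot y<0$ for $|y|=\rho$. So $M$ has a zero $y\in B_\rho$, and $|\Omega\setminus(B+y)|\le\e_1$. Step 1 and Lemma \ref{lem:red}, applied to $\Omega-y$, finish the proof.
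\end{proof}

\section{Sharpness of the critical parameter and of the exponent}

\subsection{Shells with a small hole}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Let $\beta>\beta_n$. Then $\mu>0$ and $c>n^2/m$, so we can fix $a$ with $n/m<a<c/n$. Let $S:=\{\e<r<R_\e\}$ with $R_\e^n=1+\e^n$, and let $g$ be given by \eqref{eq:series} for all $r>0$. The function
\[
\hat g(r):=g(r)\Big(1+a\e^n\int_r^{R_\e}\frac{dt}{t^mg(t)^2}\Big)
\]
is a positive solution of the differential equation in \eqref{eq:ode} on $[\e,R_\e]$. As $\e\to0$,
\[
\frac{\hat g'(R_\e)}{\hat g(R_\e)}=\beta+\frac{c/n-a}\Theta\,\e^n+o(\e^n),\qquad\frac{\e\hat g'(\e)}{\hat g(\e)}\to1-\frac a{1+a/n}<0 .
\]
Thus $\partial_\nu\hat g>\beta\hat g$ on both boundary spheres when $\e$ is small. For $\phi\in H^1(\e,R_\e)$ we have the identity
\[
\int_\e^{R_\e}\Big(\phi'^2+\Big(\mu+\frac m{r^2}\Big)\phi^2\Big)r^m\,dr=\int_\e^{R_\e}\hat g^2\Big(\Big(\frac\phi{\hat g}\Big)'\Big)^2r^m\,dr+\Big[r^m\frac{\hat g'}{\hat g}\phi^2\Big]_\e^{R_\e}.
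\]
Spherical harmonics of positive degree have Laplace--Beltrami eigenvalue at least $m$. So the identity shows that $Q_S$ is positive definite on the functions with zero spherical means.

If $\phi$ is radial and $\phi(R_\e)=0$, then by the Cauchy--Schwarz inequality
\[
\beta\e^m\phi(\e)^2\le\Big(\beta\e^m\int_\e^{R_\e}r^{-m}\,dr\Big)\int_\e^{R_\e}\phi'^2r^m\,dr,
\]
and the first factor tends to $0$. Hence, for small $\e$, the form $Q_S$ is positive definite on a subspace of $H^1(S)$ of codimension one. By the min--max principle, $\lambda_2(S;\alpha)>-\mu=\lambda_2(B;\alpha)$.
\end{proof}

\subsection{Nearly spherical domains}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
We use nearly spherical domains of the kind considered in \cite{BDR,BP,CSZ}. Let $\mathscr Y_d$ denote the space of homogeneous harmonic polynomials of degree $d$, and fix $0\ne\psi\in\mathscr Y_4$. Let $\Omega_\e$ be the image of $B$ under the map $x\mapsto t_\e(1+\e\psi(x))x$, where $t_\e$ is chosen so that $|\Omega_\e|=|B|$. Since $\psi$ has zero mean on $\partial B$, we have $t_\e=1+O(\e^2)$. Since $\psi$ is also orthogonal on $\partial B$ to linear functions, $\A(\Omega_\e)$ is comparable to $|\e|$ by \cite[Lemma 6.2]{BDR}.

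Pull back the numerator and the denominator of the Rayleigh quotient of $\Omega_\e$ to $H^1(B)$. We obtain forms $\mathfrak a_\e$ and $\mathfrak b_\e$ that are analytic in $\e$. By analytic perturbation theory \cite[Chapter VII]{Ka}, the $n$ eigenvalues issuing from $\lambda_2(B;\alpha)$ are $\lambda_2(B;\alpha)+\e\theta_i+O(\e^2)$. Here the $\theta_i$ are the eigenvalues of the matrix $T(\psi)$ of $\frac d{d\e}(\mathfrak a_\e+\mu\mathfrak b_\e)|_{\e=0}$ in the basis of normalized eigenfunctions proportional to $g(r)x_i/r$.

The map $\psi\mapsto T(\psi)$ is linear and $O(n)$-equivariant. As a representation of $O(n)$, the space of symmetric matrices is $\mathscr Y_0\oplus\mathscr Y_2$, while $\mathscr Y_4$ is irreducible and inequivalent to both summands. By Schur's lemma, $T=0$. Therefore
\[
|\lambda_2(B;\alpha)-\lambda_2(\Omega_\e;\alpha)|\le C\e^2\le C'\A(\Omega_\e)^2,
\]
which excludes every exponent smaller than $2$.
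\end{proof}

\end{document}
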